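\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Pout}{\mathsf{P}_{\rm out}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the Throughput Theorem for Repetition Protocols
with Partial Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2011 Tuninetti derived an achievable throughput for HARQ (hybrid
automatic repeat request) over block fading Gaussian channels when one
feedback symbol per slot controls both power and retransmissions.
The original proof goes through the feedback values in turn, and does so
separately for three combining rules. This paper gives one short proof for
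all three rules, any number of transmissions, any feedback alphabet size and
any fading law. It rests on the observation that the feedback symbol is at
most $f$ exactly when power level $f+1$ would leave the packet undecoded.
All the probabilities in the theorem then follow from one identity between
events. The proof also shows that, for incremental redundancy, the implicit
equation that ties the rate to the power can be relaxed to an inequality.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} with a few feedback bits per slot can spend them
on acknowledgments or on CSI (channel state information).
Tuninetti~\cite{T11} constructed protocols in which one symbol does both jobs.
Their throughput is the main result of that paper~\cite[Th.~8]{T11}.
Here we give a simpler proof of that result.

\subsection{A Motivating Example}

Suppose that the receiver holds some earlier transmissions of a packet and
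has just measured the fading gain of the next slot. It may ask for a high
power, ask for a low power, or report that neither is enough. Let it send the
number $B\in\{0,1,2\}$ of these two powers that would allow decoding. Then
\[
\{B\le 0\}=\{\text{the high power fails}\},\qquad
\{B\le 1\}=\{\text{the low power fails}\}.
\]
Each value of the distribution function of $B$ is thus a single failure
probability. The way the receiver combines transmissions played no role, and
neither did their number. A packet that is already decoded is no exception,
since both powers succeed and $B=2$. The protocols of~\cite{T11} are of this
kind, and our proof uses little else.

\subsection{Past Work}

Renewal theory was applied to retransmission protocols by Zorzi and
Rao~\cite{ZR96}, and to the three combining rules considered here by Caire and
Tuninetti~\cite{CT01}. The averaging in Section~\ref{sec:eval} is this
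classical argument.

The protocols, their parametrization and the throughput formula are due
to~\cite{T11}, with preliminary versions in~\cite{T07,PT08}. So is the idea of
requesting the least power that permits decoding. The proof
in~\cite[Sec.~VI-A to VI-E]{T11} first treats the initial transmission. Then,
for each combining rule, it descends through the feedback values of the first
retransmission, extends the pattern to later ones, and computes the resulting
probabilities. We know of no simpler proof in the literature. The multiple
access extension in~\cite{BT11} uses the single-user result as a building
block, and describes the protocol as a quantizer of the redundancy that the
decoder still lacks.

Summarizing the decoder by one number is also a known device. It appears for
perfect CSI in~\cite[Sec.~VI-F]{T11}, and for feedback sent after the slot
in~\cite{NRGL12,JSBL13,TP18}. In particular, \cite{JSBL13} treats repetition
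and incremental redundancy in a common notation.

\subsection{Contributions}

\begin{enumerate}
\item We prove~\cite[Th.~8]{T11} in full. The equivalence~\eqref{eq:key}
replaces the descent through the feedback values. The
identity~\eqref{eq:master} replaces the three probability calculations and
also gives the outage probability. Beyond algebra, we use only standard facts
on iid (independent and identically distributed) sequences.
\item For incremental redundancy, the probabilities in the formula depend on
the rate, which in~\cite{T11} is fixed by spending the whole power budget.
We show that the formula is a valid bound at every rate that respects the
budget, so no implicit equation has to be solved.
\end{enumerate}

\subsection{Paper Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:eval} reduces
time averages to averages over one packet. Section~\ref{sec:main} states and
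proves the theorem, and Section~\ref{sec:end} concludes. The Appendix matches
our statement with the one printed in~\cite{T11}.

\section{System Model and Performance Metric}
\label{sec:model}

Logarithms are natural, $x/\infty=0$, empty sums are $0$ and empty products
are $1$.

The model is that of~\cite{T11}. A slot with fading power gain $\gamma$ and
transmit power $Q$ has SNR (signal to noise ratio) $\gamma Q$. The gains are
nonnegative and iid across slots, with unit mean. The receiver learns the gain
at the start of the slot and may return one of $F$ symbols, without error or
delay. A packet has rate $R>0$ and occupies at most $M$ slots, called attempts.
The power depends only on the attempt number and the feedback symbol.

Let $\theta=\eu^R-1$, and let $x_t=\gamma_tQ_t/\theta$ be the normalized SNR
of attempt $t$ of a packet. Slots are long, so decoding is governed by mutual
information. The receiver may decode each attempt alone (ALO), add the SNRs
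(RTD), or add the mutual informations (INR). Accordingly, the packet is decoded
by the end of attempt $m$ if and only if
\begin{equation}
1\le
\begin{cases}
\max_{t\le m}x_t & \text{for ALO},\\[2pt]
\sum_{t\le m}x_t & \text{for RTD},\\[2pt]
\frac1\theta\Big(\prod_{t\le m}(1+\theta x_t)-1\Big) & \text{for INR}.
\end{cases}
\label{eq:dec}
\end{equation}
The last line is the condition $\sum_{t\le m}\log(1+\gamma_tQ_t)\ge R$.
In each line the right side is a nondecreasing function of $m$, and it is
unchanged by an attempt with $x_t=0$.

The throughput of a scheme is the long-run delivered rate per slot, each
decoded packet being counted once. For $\star\in\{\text{ALO, RTD, INR}\}$,
let $\eta^{(\star)}_{M,F}$ be the supremum of the throughput over all rates
and causal schemes whose long-run average power is almost surely at most
$\overline P>0$.

\section{Throughput Evaluation}
\label{sec:eval}

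Let $\Tc\in\{1,\dots,M\}$ be the number of slots used by a packet, $\Pc$ the
sum of its transmit powers, and $\Rc\in\{0,R\}$ its delivered rate.

\begin{proposition}[classical, see~\cite{ZR96,CT01}]
\label{prop:avg}
If every packet is handled by the same causal rule, which depends only on the
gains of its own slots and uses bounded powers, then almost surely the
throughput is $\E[\Rc]/\E[\Tc]$ and the average power is $\E[\Pc]/\E[\Tc]$.
\end{proposition}
\begin{IEEEproof}
Each packet ends at a stopping time of the iid gains, so the triples
$(\Tc,\Pc,\Rc)$ of successive packets are iid. They are also bounded.
By the strong law of large numbers, their sum over $k$ packets, divided by
$k$, tends to its mean. Taking ratios gives the claim at the times when
packets end. At any other time, the unfinished packet changes each sum by a
bounded amount.
\end{IEEEproof}

\section{Main result: achievable throughput for general $M$ and $F$}
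\label{sec:main}

Fix integers $M,F\ge1$, a rate $R>0$ and, for $1\le m\le M$, thresholds
\[
0<\tau_m\le\infty,\qquad
0=s_{m,0}<s_{m,1}\le\dots\le s_{m,F}=\infty .
\]
Zero thresholds add nothing (see the Appendix). For $1\le m\le M+1$ put
\begin{equation}
\xi_m=
\begin{cases}
\prod_{t<m}1_{\{\gamma_t/\tau_t<1\}} & \text{for ALO},\\[2pt]
1-\sum_{t<m}\gamma_t/\tau_t & \text{for RTD},\\[2pt]
\dfrac1\theta\left(\dfrac{1+\theta}{\prod_{t<m}(1+\theta\gamma_t/\tau_t)}-1\right)
 & \text{for INR}.
\end{cases}
\label{eq:xi}
\end{equation}
The protocol of~\cite{T11} runs as follows.
\begin{itemize}
\item At the start of attempt $m$, the receiver sends $B_m=F-1$ if
$\xi_m\le0$. Otherwise it sends the index $B_m=f$ for which
$\gamma_m/\xi_m\in[s_{m,f},s_{m,f+1})$.
\item The transmitter uses power $\theta/\tau_m$ if $B_m=0$, and
$\theta/s_{m,f}$ if $B_m=f>0$.
\item The packet ends after attempt $m$ if $B_m>0$ or $m=M$.
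\end{itemize}
We regard $\xi_m$ and $B_m$ as functions of an iid sequence
$\gamma_1,\gamma_2,\dots$, so they are defined even if attempt $m$ is not made.
Let $\Pout$ be the probability that the packet ends undecoded. Set
$p_{0,0}=1$ and
\begin{align*}
p_{m,f}&=\Pr[B_1=\dots=B_{m-1}=0,\ B_m\le f],\\
N&=1+\sum_{m=1}^{M-1}p_{m,0},\\
C&=\sum_{m=1}^{M}\left(\frac{p_{m,0}}{\tau_m}
   +\sum_{f=1}^{F-1}\frac{p_{m,f}-p_{m,f-1}}{s_{m,f}}\right).
\end{align*}
Finally, with $\kappa_t=\min\{\tau_t,s_{t,1}\}$, let
\begin{equation}
q_m(s)=\Pr\big[\gamma_t/\kappa_t<\xi_t\ \ \forall t<m,\quad \gamma_m/s<\xi_m\big].
\label{eq:q}
\end{equation}

\begin{theorem}[{Tuninetti~\cite[Th.~8]{T11}, with a relaxed rate condition}]
\label{thm:main}
For each $\star\in\{\text{\rm ALO, RTD, INR}\}$:
\begin{enumerate}
\item The probabilities are given by
\[
p_{m,f}=q_m(s_{m,f+1})\quad(f\le F-2),\qquad
p_{m,F-1}=p_{m-1,0},\qquad
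\Pout=q_{M+1}(\infty).
\]
\item Almost surely, the protocol has throughput $R(1-\Pout)/N$ and average
power $\theta C/N$.
\item We have
\begin{equation}
\eta^{(\star)}_{M,F}\ \ge\ \sup\
\frac{1-\Pout}{N}\,\log\left(1+\overline P\,\frac NC\right),
\label{eq:bound}
\end{equation}
where the supremum is over all thresholds and rates with
$\theta C\le\overline PN$. If $\theta C=\overline PN$, the expression is the
throughput of the protocol itself. If $C=0$, nothing is sent and the expression
is read as $0$.
\end{enumerate}
\end{theorem}

The next three subsections prove the three parts.

\subsection{Feedback and outage probabilities}

Attempt $m$ is made only if all earlier symbols were zero, in which case
$x_t=\gamma_t/\tau_t$ for $t<m$. With these values, solving~\eqref{eq:dec} for
$x_m\ge0$ gives exactly $x_m\ge\xi_m$. Hence, for $0<s\le\infty$,
\[
D_m(s)=\{\gamma_m/s<\xi_m\}
\]
is the event that the powers $\theta/\tau_1,\dots,\theta/\tau_{m-1},\theta/s$
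leave the packet undecoded. An undecoded packet was undecoded at all earlier
attempts, and a zero power contributes nothing. Therefore
\begin{equation}
D_m(s)\subseteq D_t(\tau_t)\quad(t<m),\qquad
D_{M+1}(\infty)=D_M(\tau_M).
\label{eq:nest}
\end{equation}
When $\xi_m>0$, the feedback rule says that
\begin{equation}
B_m\le f\iff D_m(s_{m,f+1})\text{ occurs}.
\label{eq:key}
\end{equation}
For $f\le F-2$ this also holds when $\xi_m\le0$, as both sides are then false.

Let $Z_m=\{B_1=\dots=B_m=0\}$, with $Z_0$ the sure event. By~\eqref{eq:key},
\[
p_{m,f}=\Pr[Z_{m-1}\cap D_m(s_{m,f+1})]\qquad(f\le F-2),
\]
and $p_{m,F-1}=\Pr[Z_{m-1}]=p_{m-1,0}$ by definition.
Also by~\eqref{eq:key}, a symbol $B_m=f>0$ excludes $D_m(s_{m,f})$, so the
power it requests decodes the packet. An outage thus requires $M$ zeros, and
\[
\Pout=\Pr[Z_M\cap D_M(\tau_M)]=\Pr[Z_M\cap D_{M+1}(\infty)].
\]

Both events have the form $Z_{m-1}\cap D_m(s)$. On $D_m(s)$, every
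$D_t(\tau_t)$ with $t<m$ occurs by~\eqref{eq:nest}. In particular $\xi_t>0$,
so by~\eqref{eq:key} we have $B_t=0$ exactly when $D_t(s_{t,1})$ occurs.
Since $D_t(\tau_t)\cap D_t(s_{t,1})=D_t(\kappa_t)$, this gives
\begin{equation}
Z_{m-1}\cap D_m(s)=D_1(\kappa_1)\cap\dots\cap D_{m-1}(\kappa_{m-1})\cap D_m(s).
\label{eq:master}
\end{equation}
The right side has probability $q_m(s)$, which proves part~1.

\subsection{Throughput and average power}

Attempt $m$ is made with probability $p_{m-1,0}$. It is made with symbol $0$
with probability $p_{m,0}$, and with symbol $f>0$ with probability
$p_{m,f}-p_{m,f-1}$. Summing over attempts gives $\E[\Tc]=N$ and
$\E[\Pc]=\theta C$. Since $\E[\Rc]=R(1-\Pout)$, part~2 follows from
Proposition~\ref{prop:avg}.

\subsection{Choice of the rate}

Let $C>0$. If $\theta C=\overline PN$, then $R=\log(1+\overline PN/C)$ and
part~2 gives the claim. This is the case treated in~\cite{T11}.

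If $\theta<\theta'=\overline PN/C$, keep the same feedback rule, raise the rate
to $R'=\log(1+\theta')$, and multiply all powers by $\theta'/\theta$. The
symbols $B_t$ and the normalized SNRs $x_t$ do not change. For fixed $x_t$, the
right side of~\eqref{eq:dec} is a polynomial in $\theta$ with nonnegative
coefficients, so every packet that was decoded is still decoded. By
Proposition~\ref{prop:avg}, the new scheme has average power
$\theta'C/N=\overline P$ and throughput at least $R'(1-\Pout)/N$.
This proves part~3. \hfill$\blacksquare$

\medskip
Remarks:
\begin{enumerate}
\item The three expressions of~\cite{T11} are~\eqref{eq:q} with~\eqref{eq:xi}
substituted:
\begin{align*}
q_m^{\rm(ALO)}(s)&=\Pr[\gamma_m<s]\prod_{t<m}\Pr[\gamma_t<\kappa_t],\\
q_m^{\rm(RTD)}(s)&=\Pr\Big[\frac{\gamma_t}{\kappa_t}
 +\sum_{\ell<t}\frac{\gamma_\ell}{\tau_\ell}<1\ \ \forall t<m,\quad
 \frac{\gamma_m}{\xi_m}<s\Big],\\
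q_m^{\rm(INR)}(s)&=\Pr\Big[\Big(1+\theta\frac{\gamma_t}{\kappa_t}\Big)
 \prod_{\ell<t}\Big(1+\theta\frac{\gamma_\ell}{\tau_\ell}\Big)<1+\theta
 \ \ \forall t<m,\quad \frac{\gamma_m}{\xi_m}<s\Big].
\end{align*}
Indeed, as $\kappa_t\le\tau_t$, the conditions for $t<m$ force $\xi_m>0$,
and for ALO they force $\xi_1=\dots=\xi_m=1$.

\item For ALO and RTD, the quantities $N$, $C$ and $\Pout$ do not depend on
$R$. If $C>0$ we can always choose $R$ with $\theta C=\overline PN$,
so~\eqref{eq:bound} is a supremum over thresholds alone. For INR, any given
thresholds are admissible for all small $R$, because $N\ge1$ and $C$ is bounded
uniformly in $R$.

\item For INR the rate condition cannot be dropped. Take Rayleigh fading,
$M=2$, $F=1$ and $\tau_1=\tau_2=\tau<\infty$. Then $N=2$, $C=2/\tau$ and
\[
\Pout=\Pr\big[(\gamma_1+\gamma_2)/\tau+\theta\gamma_1\gamma_2/\tau^2<1\big]
\to0\qquad(\theta\to\infty).
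\]
The expression in~\eqref{eq:bound} tends to $\frac12\log(1+\overline P\tau)$,
which is unbounded in $\tau$. But no throughput exceeds $1+\overline P$, since
a slot carries mutual information $\log(1+\gamma Q)\le\gamma+Q$.
\end{enumerate}

\section{Conclusions and Future Work}
\label{sec:end}

Once the feedback symbol is read as the outcome of a decoding test, the
throughput theorem of~\cite{T11} reduces to the identity~\eqref{eq:master} and
the law of large numbers. The combining rule enters only through the algebra
of~\eqref{eq:dec}. The theorem is an achievability result, and we have not
addressed whether these protocols are optimal for finite $M$ and $F$.

\appendices
\section{Comparison with the printed statement}

Numbering refers to the arXiv version of~\cite{T11}.

\emph{Zero thresholds.} In~\cite{T11}, $\tau_m$ or $s_{m,f}$ with $f>0$ may be
zero, which means infinite power. If such a level is used with positive
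probability, then $C=\infty$ and the expression in~\eqref{eq:bound} is $0$, so
there is nothing to prove. Otherwise the level is almost surely unused and its
term is omitted from $C$. An unused $\tau_m=0$ can be replaced by $1$ without
affecting the protocol. For an unused $s_{m,f}=0$, put $D_m(0)=\emptyset$.
Then~\eqref{eq:key} still holds and the proof applies outside a null event.

\emph{Conventions.} We write a supremum for the maximum in~\cite{T11}, and
$\Pr[\gamma<x]$ for the distribution function in the ALO formula. The strict
inequality matters only if the fading law has atoms.

\emph{Misprints.} We have read~\cite{T11} with the following corrections, each
dictated by its description of the protocol.
\begin{itemize}
\item The ALO failure event is an intersection over attempts, not a union.
\item In the definition of $\xi_m$ for INR, $s_t$ stands for $\tau_t$.
\item In the INR probability, the product over $\ell$ covers only the factors
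$1+\theta\gamma_\ell/\tau_\ell$.
\item The first of the two RTD expressions omits the scaling of $\gamma_m$.
We use the second.
\item For $F\ge2$, attempt $m$ is made with symbol $F-1$ with probability
$p_{m-1,0}-p_{m,F-2}$. One display in Section~VI-A drops the second term, and
another lets the sum in $N$ run to $M$. Neither slip affects the formula in the
theorem.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{T11}
D.~Tuninetti, ``On the benefits of partial channel state information for
repetition protocols in block fading channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~57, no.~8, 2011. arXiv:1102.4085.

\bibitem{ZR96}
M.~Zorzi and R.~R. Rao, ``On the use of renewal theory in the analysis of ARQ
protocols,'' \emph{IEEE Trans. Commun.}, vol.~44, pp.~1077--1081, 1996.

\bibitem{CT01}
G.~Caire and D.~Tuninetti, ``The throughput of hybrid-ARQ protocols for the
Gaussian collision channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~5,
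pp.~1971--1988, 2001.

\bibitem{T07}
D.~Tuninetti, ``Transmitter channel state information and repetition protocols
in block fading channels,'' in \emph{Proc. IEEE Inf. Theory Workshop},
Lake Tahoe, 2007.

\bibitem{PT08}
J.~Perret and D.~Tuninetti, ``Repetition protocols for block fading channels
that combine transmission requests and state information,'' in \emph{Proc. IEEE
Int. Conf. Commun.}, Beijing, 2008.

\bibitem{BT11}
D.~Barbieri and D.~Tuninetti, ``On repetition protocols and power control for
multiple access block-fading channels,'' in \emph{Proc. IEEE Int. Conf.
Commun.}, Kyoto, 2011. arXiv:1009.4503.

\bibitem{NRGL12}
K.~D. Nguyen, L.~K. Rasmussen, A.~Guill\'en i F\`abregas, and N.~Letzepis,
``MIMO ARQ with multibit feedback: Outage analysis,'' \emph{IEEE Trans. Inf.
Theory}, vol.~58, no.~2, 2012. arXiv:1006.1162.

\bibitem{JSBL13}
M.~Jabi, L.~Szczecinski, M.~Benjillali, and F.~Labeau, ``Outage minimization
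via power adaptation and allocation for truncated hybrid ARQ,''
arXiv:1311.5629, 2013.

\bibitem{TP18}
K.~F. Trillingsgaard and P.~Popovski, ``Generalized HARQ protocols with delayed
channel state information and average latency constraints,''
arXiv:1801.07096, 2018.

\end{thebibliography}

\end{document}
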